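\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\title{Cross-diffusion systems as limit of deterministic interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the cross-diffusion systems $\partial_t\rho_i=\dv(\rho_i\nabla(A\rho)_i)$ from $N$ particles which move without noise and interact over a range $\eps$. For symmetric positive definite $A$, any number of species and any dimension $d$, the condition $N\eps^{d+1}\to\infty$ gives convergence, along subsequences, to global weak solutions. This holds for $L^2$ initial densities and all well-prepared configurations outside an exponentially small set, hence almost surely under independent sampling. We obtain an algebraic error bound for positive classical solutions, and we remove the symmetry of $A$ when $N\eps^{d+2}$ is bounded below. For two species with the Morse potential in one dimension, we show that $N\eps^2\to\infty$ is the exact threshold. Below it the species can lock together and follow a single porous medium equation, even though each particle has a diverging number of neighbours.
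\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ particles $x_1,\dots,x_N$ on the torus $\T^d=\R^d/\mathbb Z^d$. Each carries a fixed label $\sigma_k\in\{1,\dots,M\}$, its species, and they move according to
\begin{equation}\label{PS}
\dot x_k=-\frac1N\sum_{l\ne k}A_{\sigma_k\sigma_l}\nabla W_\eps(x_k-x_l).\tag{PS}
\end{equation}
Here $A$ is an $M\times M$ matrix and $W_\eps$ is an approximation of the Dirac mass with range $\eps$. When $N\to\infty$ and $\eps\to0$ together, the empirical measures $\mu_i=\frac1N\sum_{\sigma_k=i}\delta_{x_k}$ are expected to approach a solution of
\begin{equation}\label{CDS}
\partial_t\rho_i=\dv(\rho_i\nabla p_i),\qquad p=A\rho,\qquad i=1,\dots,M,\tag{CDS}
\end{equation}
which generalises the population model of Busenberg and Travis \cite{BT}. We prove this, globally in time, under the condition
\begin{equation}\label{scaling}
N\eps^{d+1}\to\infty,
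\end{equation}
and we show for a pointy potential in one dimension that the condition cannot be weakened.

The question comes from the work of Burger and Esposito \cite{BE} on the limit $\eps\to0$ for densities; see also \cite{JPZ,DHPP}. Compactness in that limit comes from the dissipation of the logarithmic entropy, which is infinite for particles. It is observed in \cite{BE} that semiconvexity at fixed $\eps$ gives a particle approximation if the interactions are symmetric and $N$ is exponentially large in terms of $\eps$. Removing the entropy assumption and proving quantitative estimates are left there as open problems.

For one species much is known. Oelschl\"ager \cite{O90} proved convergence to smooth positive solutions of the quadratic porous medium equation when $N\eps^d\to\infty$. The blob method was analysed in \cite{LM,CCP,CEHT,CEW}, and Kim and Park \cite{KP} have recently reached the scaling $N\eps^d\to\infty$ for all exponents $m\ge2$, with viscosity that may vanish in the limit. In one dimension, the Morse potential is treated in \cite{DIS} and hypersingular potentials in \cite{MS}. These arguments do not carry over to \eqref{CDS}. Its energy is not geodesically semiconvex \cite{BMZ,DJ}. Moreover, the transport term in a modulated energy estimate is no longer a commutator, because different species have different velocities. The derivations of such systems under a polynomial scaling that we know of, like the logarithmic one in \cite{CDJ}, belong to the theory of Brownian particles; see \cite{CG,LYZ} and the references there.

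Our results are the following.
\begin{enumerate}
\item Let $A$ be symmetric positive definite and $W_\eps=V_\eps*V_\eps$, and assume \eqref{scaling}. For well-prepared configurations outside an exponentially small set, all limit points of \eqref{PS} are global weak solutions of \eqref{CDS} (Theorem \ref{thm:main}). The initial densities need only be square integrable, and may vanish or be segregated. Independent sampling is covered almost surely (Corollary \ref{cor:iid}).
\item While a positive classical solution exists, the squared $L^2$ error is $O(\eps+(N\eps^{d+1})^{-1})$ in expectation (Theorem \ref{thm:rate} and Corollary \ref{cor:iid}).
\item If $N\eps^{d+2}$ is bounded below, it suffices that $A+A^T$ be positive definite. No gradient flow structure is needed (Theorem \ref{thm:nonsym}).
\item For two species with the Morse potential in $d=1$, convergence holds with no exceptional set if $N\eps^2\to\infty$ (Theorem \ref{thm:morse}). If $N\eps\to\infty$ and $N\eps^2$ stays bounded, there are well-prepared configurations whose limit solves a different equation (Theorem \ref{thm:lock}).
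\end{enumerate}
The last result shows that, for systems, a diverging number of neighbours is not enough. The force between two particles in contact has order $(N\eps^{d+1})^{-1}$, and it can prevent one species from passing through the other. A related obstruction, the formation of dipoles among particles of opposite signs, was found in \cite{GMPS}. Crossing conditions for two species with Newtonian interaction appear in \cite{DES}.

Our starting point is that the flow of \eqref{PS} cannot increase the total volume of the configuration space. This bounds the squared $L^2_tH^1_x$ norm of the mollified empirical measures by $1+(N\eps^{d+2})^{-1}$ for most initial configurations. It is a pathwise form of the $N$-particle entropy estimate. A bound of that type enters \cite{KP}, and the scale $N\eps^{d+2}$ goes back to \cite{O85}. Under \eqref{scaling} the bound may diverge, and is only $o(1/\eps)$. The main point is that this suffices. It makes a commutator small, in the spirit of \cite{CET}, when the commutator is tested against nonlinear functions of the densities. The degenerate dissipation of the energy then gives compactness and identifies the flux, also near vacuum.

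\subsection{Structure of the paper}
Section \ref{sec:not} fixes assumptions and definitions. Section \ref{sec:ps} contains the estimates on \eqref{PS}. In section \ref{sec:comp} we prove compactness and stability for approximate solutions of \eqref{CDS}, and in section \ref{sec:lim} we deduce results (1)--(3). Section \ref{sec:morse} treats the Morse potential, and section \ref{sec:end} lists what remains open.

\section{Notation and preliminaries}\label{sec:not}

We fix $T>0$. The range $\eps=\eps_N\in(0,1]$ tends to zero, and constants $C,c$ never depend on $N$ or $\eps$. We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, $\|\cdot\|=\|\cdot\|_2$, and $|x|$ for the distance from $x\in\T^d$ to the origin. For a coordinate vector $e$ and $0<h\le1$ we set $\delta_hf=f(\cdot+he)-f$. Unless stated otherwise we assume:
\begin{itemize}
\item[\textbf{(A)}] $A$ is symmetric and positive definite.
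\end{itemize}
We put $|\xi|_A^2=\xi\cdot A\xi$ and $E(\rho)=\frac12\int|\rho|_A^2\,dx$. Except in section \ref{sec:morse}, the potential is $W_\eps=V_\eps*V_\eps$, where $V_\eps$ is the periodisation of $\eps^{-d}V(x/\eps)$ and:
\begin{itemize}
\item[\textbf{(V)}] $V:\R^d\to[0,\infty)$ is even and Lipschitz, $\int V=1$, and $V+|\nabla V|\le C(1+|x|)^{-d-2}$.
\end{itemize}
This allows Gaussian, exponential and compactly supported $V$. Then $W_\eps\in C^2$. With $\omega_\eps(x)=\eps^{-d}(1+|x|/\eps)^{-d-2}$, we have on $\T^d$
\begin{equation}\label{kernel}
V_\eps\le C\omega_\eps,\qquad\int|x|\,\omega_\eps\,dx\le C\eps,\qquad\|V_\eps\|^2\le C\eps^{-d},\qquad\|\nabla V_\eps\|^2\le C\eps^{-d-2}.
\end{equation}

\begin{rem}
The species may have different masses, with total mass one. If $(\varpi_iA_{ij})$ is symmetric positive definite for some weights $\varpi_i>0$, the change of unknowns $\rho_i\mapsto\varpi_i\rho_i$ reduces \eqref{CDS} to case (A). This covers every $2\times2$ matrix with positive entries and positive determinant.
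\end{rem}

\begin{defn}[Solutions to \eqref{CDS}]
A \emph{weak solution} with datum $\rho^0$ is a narrowly continuous curve $\rho$ of $M$-tuples of nonnegative measures such that $\rho\in L^2(0,T;H^{1/2})$ and, for all $\varphi\in C^\infty(\T^d)$, all $t\in[0,T]$ and all $i$,
\[
\int\varphi\,d\rho_i(t)=\int\varphi\,d\rho_i^0-\int_0^t\langle\nabla p_i,\rho_i\nabla\varphi\rangle_{H^{-1/2},H^{1/2}}\,ds.
\]
It is \emph{dissipative} if $\rho\in L^\infty(0,T;L^2)\cap L^2(0,T;H^s)$ for every $s<2/3$, and $\rho_i\nabla p_i=-\rho_iv_i$ for vector fields $v_i$ satisfying
\begin{equation}\label{EI}
E(\rho(t))+\sum_i\int_0^t\!\!\int\rho_i|v_i|^2\,dx\,ds\le E(\rho^0)\qquad\text{for all }t\in[0,T].
\end{equation}
A \emph{positive classical solution} is a solution in $C^2([0,T]\times\T^d)$ with strictly positive components.
\end{defn}

The space $H^{1/2}$ excludes jumps across hypersurfaces. For $\rho\in L^2(0,T;H^1)$ the pairing is the usual integral.

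The fluxes, energy and dissipation of the particle system are
\[
j_i=\frac1N\sum_{\sigma_k=i}\dot x_k\delta_{x_k},\qquad E_N=\frac1{2N^2}\sum_{k,l}A_{\sigma_k\sigma_l}W_\eps(x_k-x_l),\qquad D=\frac1N\sum_k|\dot x_k|^2.
\]
We add a superscript $N$ when the dependence on $N$ matters.

\begin{defn}
Initial configurations $X^N\in(\T^d)^N$ are \emph{well prepared} for $\rho^0\in L^2(\T^d;[0,\infty)^M)$ if $\mu^N(0)\to\rho^0$ narrowly and $E_N(0)\to E(\rho^0)$.
\end{defn}

\section{Results on the particle system}\label{sec:ps}

Set $u_i=V_\eps*\mu_i$, $J_i=V_\eps*j_i$ and $q=Au$. Since $\nabla W_\eps(0)=0$, system \eqref{PS} reads $\dot x_k=-(V_\eps*\nabla q_{\sigma_k})(x_k)$. By differentiation and the Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
\partial_tu_i+\dv J_i=0,\qquad\sum_i\int\frac{|J_i|^2}{u_i}\,dx\le D.
\end{equation}
Under (A) we also have $E_N=E(u)$ and
\begin{equation}\label{energy}
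E_N(t)+\int_0^tD\,ds=E_N(0).
\end{equation}
The next two results do not use the symmetry of $A$. For an initial configuration $X$, let
\[
\cG(X)=\int_0^T\|\nabla u\|^2\,dt.
\]

\begin{prop}[Volume estimate]\label{prop:vol}
Assume (V), and suppose that the least eigenvalue $\alpha$ of $(A+A^T)/2$ is positive. There is $C_0=C_0(A,V)$ such that
\begin{equation}\label{vol}
\int_{(\T^d)^N}e^{\alpha N\cG(X)}\,dX\le e^{C_0T\eps^{-d-2}}.
\end{equation}
In particular, for any $\Lambda\ge1$, the set
\begin{equation}\label{bad}
\cB_N=\Big\{X:\ \alpha\,\cG(X)>\Lambda+\frac{C_0T}{N\eps^{d+2}}\Big\}
\end{equation}
has Lebesgue measure at most $e^{-N\Lambda}$.
\end{prop}

\begin{proof}
The divergence on $(\T^d)^N$ of the vector field in \eqref{PS} is
\begin{align*}
-\frac1N\sum_{k\ne l}A_{\sigma_k\sigma_l}\Delta W_\eps(x_k-x_l)&=N\sum_{i,j}A_{ij}\int\nabla u_i\cdot\nabla u_j\,dx-\frac{\|\nabla V_\eps\|^2}N\sum_kA_{\sigma_k\sigma_k}\\
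&\ge\alpha N\|\nabla u\|^2-C_0\eps^{-d-2}.
\end{align*}
By Liouville's formula, the Jacobian of the flow at time $T$ is at least $\exp(\alpha N\cG-C_0T\eps^{-d-2})$. The flow is a $C^1$ diffeomorphism of $(\T^d)^N$, so its Jacobian has integral one. This is \eqref{vol}. The last assertion is Markov's inequality.
\end{proof}

\begin{lem}[Commutator estimate]\label{lem:comm}
Assume (V). If $f$ is a Lipschitz vector field, then
\begin{equation}\label{comm1}
\Big|\int f\cdot(J_i+u_i\nabla q_i)\,dx\Big|\le C\eps\|\nabla f\|_\infty\|u\|\|\nabla u\|.
\end{equation}
Let $b:\T^d\times\R^M\to\R^d$ be Lipschitz and vanish for $|u|\ge R$, and let $\zeta\in H^1\cap L^\infty$. Then
\begin{equation}\label{comm2}
\Big|\int\zeta\,b(x,u)\cdot(J_i+u_i\nabla q_i)\,dx\Big|\le C_b\,\eps\|\nabla u\|\Big(\|\zeta\|_\infty(1+\|\nabla u\|)+\|\nabla\zeta\|\Big),
\end{equation}
where $C_b$ depends on $b$ only through $R$ and its Lipschitz norm.
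\end{lem}

\begin{proof}
Let $K(x,z)=\int V_\eps(x-y)V_\eps(y-z)\,d\mu_i(y)$. Then $\int K(x,z)\,dx=u_i(z)$ and $J_i(x)=-\int K(x,z)\nabla q_i(z)\,dz$. One of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$, so \eqref{kernel} gives $K(x,z)\le C\omega_\eps(x-z)(u_i(x)+u_i(z))$. Hence, for any bounded $f$,
\begin{align*}
\Big|\int f\cdot(J_i+u_i\nabla q_i)\,dx\Big|&=\Big|\iint K(x,z)(f(z)-f(x))\cdot\nabla q_i(z)\,dx\,dz\Big|\\
&\le C\iint\omega_\eps(x-z)(u_i(x)+u_i(z))|f(x)-f(z)||\nabla u(z)|\,dx\,dz.
\end{align*}
This proves \eqref{comm1}. Now take $f=\zeta\,b(\cdot,u)$. If $f(x)\ne f(z)$, one of $|u(x)|,|u(z)|$ is less than $R$, so $u_i(x)+u_i(z)\le2R+|u(x)-u(z)|$. We use the Lipschitz bound on $b$ against the first term and the supremum of $f$ against the second, and get
\[
(u_i(x)+u_i(z))|f(x)-f(z)|\le C_b\Big(\|\zeta\|_\infty\big(|x-z|+|u(x)-u(z)|\big)+|\zeta(x)-\zeta(z)|\Big).
\]
Estimate \eqref{comm2} follows from the Cauchy--Schwarz inequality, the bound $\|g(\cdot+y)-g\|\le|y|\|\nabla g\|$, and \eqref{kernel}.
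\end{proof}

\section{Compactness and stability for approximate solutions}\label{sec:comp}

The dissipation controls $\nabla q_i$ only where $u_i>0$. We therefore work with those functions of $u$ whose gradients are combinations of the fluxes. Call $\Phi\in C_c^\infty(\R^M)$ \emph{admissible} if there are $c_i\in C_c^\infty(\R^M)$ with
\[
D\Phi(u)\xi=\sum_ic_i(u)\,u_i\,(A\xi)_i\qquad\text{for all }u,\xi\in\R^M.
\]
Then $\nabla\Phi(u)=\sum_ic_i(u)u_i\nabla q_i$. We first show that admissible functions separate the points of the closed orthant. They then play the role of the Lipschitz functions in the theory of metric-valued BV maps \cite{Amb}.

Fix $\chi\in C_c^\infty((-4,4);[0,1])$ with $\chi=1$ on $[-1,1]$, and fix $\lambda$ such that $|\xi_i|\le\lambda|\xi|_A$ for all $\xi$ and $i$. A pair $(a,r)\in\mathbb Q^M\times\mathbb Q_{>0}$ is \emph{adapted} if, for each $i$, either $a_i=0$ or $a_i\ge4\lambda r$. Put
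\[
\Phi_{a,r}(u)=\chi\big(|u-a|_A^2/r^2\big).
\]

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item If $(a,r)$ is adapted, then $\Phi_{a,r}$ is admissible, and $\sqrt{u_i}\,|c_i(u)|\le Cr^{-3/2}$ on $[0,\infty)^M$. If $a_i>0$, then $(Au)_i\Phi_{a,r}(u)$ is admissible too.
\item There is $\theta=\theta(A)>0$ such that, for every $z\in[0,\infty)^M$ and $R>0$, some adapted pair satisfies $\theta R\le r\le R$ and $|z-a|_A<r$. For this pair, $\Phi_{a,r}(z)=1$, and $\Phi_{a,r}(z')=0$ whenever $|z'-z|_A\ge3R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $c_i=2r^{-2}\chi'(|u-a|_A^2/r^2)(u_i-a_i)/u_i$. This is smooth, since either $a_i=0$, or $u_i\ge2\lambda r$ on the support of $\Phi_{a,r}$. In both cases $|u_i-a_i|\le\min\{u_i,2\lambda r\}$ on the part of the support in the orthant, which gives the bound. The coefficients of $(Au)_i\Phi_{a,r}$ are $(Au)_ic_j+\delta_{ij}\Phi_{a,r}/u_i$.

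(2) Take rationals $\gamma\in(0,1)$ and $R'\in[R/2,R]$, and let $r_n=\gamma^nR'$. One of the $M+1$ intervals $[4\lambda r_{n+1},4\lambda r_n)$, $0\le n\le M$, contains no coordinate of $z$. Set $r=r_n$. Let $a_i=0$ if $z_i<4\lambda\gamma r$, and otherwise let $a_i$ be a rational in $[z_i,z_i+4\lambda\gamma r)$. The pair is adapted, and $|z-a|_A<r$ if $\gamma=\gamma(A)$ is small. Finally, $|z'-z|_A\ge3R$ implies $|z'-a|_A>2r$.
\end{proof}

In the rest of this section, $u^n:[0,T]\times\T^d\to[0,\infty)^M$ are Lipschitz functions with total mass one, $q^n=Au^n$, and $\partial_tu_i^n+\dv J_i^n=0$. A \emph{test field} is a Lipschitz map $b(t,x,u)$ with values in $\R^d$ which vanishes for large $|u|$. We use three conditions.
\begin{itemize}
\item[\textbf{(C1)}] $u^n(0)\to\rho^0$ narrowly, and there are constants $E^n\to E(\rho^0)<\infty$ such that
\begin{equation}\label{C1}
E(u^n(t))+\sum_i\int_0^t\!\!\int\frac{|J_i^n|^2}{u_i^n}\,dx\,ds\le E^n\qquad\text{for all }t\in[0,T].
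\end{equation}
\item[\textbf{(C2)}] $\int_0^T\big|\int b(t,x,u^n)\cdot(J_i^n+u_i^n\nabla q_i^n)\,dx\big|\,dt\to0$ for every test field $b$ and every $i$.
\item[\textbf{(C3)}] $\int_0^T\|\delta_h\Phi(u^n)\|^2\,dt\le C_\Phi h$ for every admissible $\Phi$ and all $e,h,n$.
\end{itemize}

\begin{prop}[Compactness]\label{prop:comp}
Under (C1)--(C3), a subsequence of $u^n$ converges to a dissipative solution of \eqref{CDS} with datum $\rho^0$. The convergence is narrow uniformly on $[0,T]$, and strong in $L^1((0,T)\times\T^d)$.
\end{prop}

\begin{proof}
\emph{Step 1: weak limits.} By (C1) and H\"older's inequality, $u^n$ is bounded in $L^\infty_tL^2_x$ and $J^n$ is bounded in $L^2_tL^{4/3}_x$. So $u^n$ is equicontinuous in time for the narrow topology. Along a subsequence, $u^n\to\rho$ narrowly, uniformly in time, and $J^n\rightharpoonup J$ in $L^{4/3}$. The continuity equation passes to the limit. The functional $\iint|J_i|^2/u_i$ is convex and lower semicontinuous, so $J_i=\rho_iv_i$ and \eqref{EI} holds.

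\emph{Step 2: strong convergence.} Fix $L,\delta>0$. By Lemma \ref{lem:adm}, the set $\{z\in[0,\infty)^M:|z|\le L\}$ is covered by finitely many balls $\{|z-a|_A<r\}$ with $(a,r)$ adapted and $r\le\delta$. At a point where $|u^n|\le L$ and $|\delta_hu^n|_A\ge3\delta$, one of the corresponding functions satisfies $|\delta_h\Phi_{a,r}(u^n)|=1$. By (C3), the set of such points has measure at most $C_{L,\delta}h$. Using the $L^2$ bound, we obtain
\[
\int_0^T\|\delta_hu^n\|_1\,dt\le C\delta+C(L^{-2}+C_{L,\delta}h)^{1/2}.
\]
Thus the left-hand side tends to zero with $h$, uniformly in $n$. Spatial mollifications of $u^n$ converge uniformly by Step 1. Hence $u^n\to\rho$ in $L^1$.

\emph{Step 3: the chain rule.} Let $\Phi$ be admissible. By (C2), $\nabla\Phi(u^n)+\sum_ic_i(u^n)J_i^n\to0$ in distributions. By Step 2, $c_i(u^n)\to c_i(\rho)$ in $L^4$. Therefore
\begin{equation}\label{chain}
\nabla\Phi(\rho)=-\sum_ic_i(\rho)\rho_iv_i.
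\end{equation}

\emph{Step 4: regularity along lines.} Let $g=(\sum_i\rho_i|v_i|^2)^{1/2}\in L^2((0,T)\times\T^d)$, and fix $e$. Lemma \ref{lem:adm}(1) provides countably many admissible functions. For almost every $t$ and almost every circle parallel to $e$, the function $g$ is integrable on the circle, and each of their compositions with $\rho$ agrees almost everywhere with an absolutely continuous function whose derivative is given by \eqref{chain}. We work on such a circle.

For $x,y$ outside a null set with $\rho(x)\ne\rho(y)$, apply Lemma \ref{lem:adm}(2) with $z=\rho(x)$ and $3R=|\rho(y)-\rho(x)|_A$. This gives $1\le CR^{-3/2}\int_{[x,y]}g$, that is,
\begin{equation}\label{holder}
|\rho(y)-\rho(x)|\le C\Big(\int_{[x,y]}g\Big)^{2/3}.
\end{equation}
So $\rho$ has a continuous representative on the circle. If $\rho_i(x)>0$, take $z=\rho(x)$ and $R$ so small that $a_i>0$. Near $x$, the function $(A\rho)_i\Phi_{a,r}(\rho)$ equals $p_i$, and its coefficients are $\delta_{ij}/\rho_i$. We conclude from \eqref{chain} that
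\begin{equation}\label{darcy}
p_i\text{ is locally absolutely continuous on }\{\rho_i>0\},\text{ with derivative }-v_i\cdot e.
\end{equation}
Set $I_h(x)=\int_0^hg(x+se)\,ds$. By \eqref{holder}, $\iint|\delta_h\rho|^3\le C\iint I_h^2\le Ch^2$. Hence $\int_0^T\|\delta_h\rho\|^2\,dt\le Ch^{4/3}$, and $\rho\in L^2(0,T;H^s)$ for all $s<2/3$.

\emph{Step 5: identification of the flux.} We claim that
\begin{equation}\label{area}
\Big|\rho_i(x)\,\delta_hp_i(x)+\int_0^hJ_i(x+se)\cdot e\,ds\Big|\le CI_h(x)^{4/3}.
\end{equation}
Let $\Omega$ be the maximum of $|\rho-\rho(x)|$ on $[x,x+he]$. Then $\Omega\le CI_h^{2/3}$ by \eqref{holder}. If $\rho_i(x)>2\Omega$, then $\rho_i>\Omega$ on the segment. By \eqref{darcy}, the left-hand side of \eqref{area} equals $|\int_{[x,x+he]}(\rho_i-\rho_i(x))v_i\cdot e|$, which is at most $\sqrt\Omega\,I_h$. If $\rho_i(x)\le2\Omega$, then $\rho_i\le3\Omega$ on the segment, and the left-hand side is at most $C\Omega^2+\sqrt{3\Omega}\,I_h$. This proves the claim.

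Since $\iint I_h^{4/3}\le Ch^{4/3}$, it follows that $\rho_i\,\delta_hp_i/h\to-J_i\cdot e$ in $L^1$ as $h\to0$. On the other hand, $\delta_hp_i/h\to\partial_ep_i$ in $L^2_tH^{-1/2}_x$, and $\rho_i\in L^2_tH^{1/2}_x$. So $J_i=-\rho_i\nabla p_i$ in the sense of the duality pairing.
\end{proof}

The next estimate is a relative energy argument \cite{Daf}. The cut-off is chosen so that no lower bound on $u^n$ is needed.

\begin{prop}[Stability]\label{prop:stab}
Let $\bar\rho$ be a positive classical solution. There are test fields $b_1,\dots,b_M$ and a constant $C$, depending only on $A$, $T$ and $\bar\rho$, such that \eqref{C1} implies
\begin{multline*}
\sup_{t\le T}\|u^n-\bar\rho\|^2\le C\Big(\|u^n(0)-\bar\rho(0)\|^2+E^n-E(u^n(0))\\
+\sum_i\int_0^T\Big|\int b_i(t,x,u^n)\cdot(J_i^n+u_i^n\nabla q_i^n)\,dx\Big|\,dt\Big).
\end{multline*}
In particular, if (C1) and (C2) hold with $\rho^0=\bar\rho(0)$, then $u^n\to\bar\rho$ in $L^\infty(0,T;L^2)$.
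\end{prop}

\begin{proof}
We drop the index $n$. Put $\bar p=A\bar\rho$, $\bar v_i=-\nabla\bar p_i$, $\bar J_i=\bar\rho_i\bar v_i$, $\nu=u-\bar\rho$ and $\pi=A\nu$. The two continuity equations give
\begin{equation}\label{rel}
\frac d{dt}\big(E(\nu)-E(u)\big)=\sum_i\int\big(J_i\cdot\bar v_i+\pi_i\dv\bar J_i\big)\,dx.
\end{equation}
Choose $r>0$ so that $|\nu|_A\le2r$ implies $u_i\ge\frac12\min\bar\rho_i$ for all $i$. Let $\Theta=\chi(|\nu|_A^2/r^2)$ and $\Theta_1=2r^{-2}\chi'(|\nu|_A^2/r^2)$, so that $\nabla\Theta=\Theta_1\sum_j\nu_j\nabla\pi_j$. Define the test fields
\[
b_i=\frac1{u_i}\Big(\Theta\bar J_i+\Theta_1\nu_i\sum_j\pi_j\bar J_j\Big),
\]
extended by zero for $|\nu|_A\ge2r$. We have $(1-\Theta)|\pi|\le C|\nu|^2$. For the other part of the last term in \eqref{rel}, integration by parts gives
\begin{align*}
\sum_i\int\Theta\pi_i\dv\bar J_i\,dx&=-\sum_i\int u_ib_i\cdot\nabla\pi_i\,dx\\
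&=\sum_i\int\Big(b_i\cdot J_i-u_ib_i\cdot\bar v_i-b_i\cdot(J_i+u_i\nabla q_i)\Big)\,dx.
\end{align*}
By Young's inequality,
\[
-\frac{|J_i|^2}{u_i}+J_i\cdot(\bar v_i+b_i)-u_ib_i\cdot\bar v_i\le\frac{u_i}4|\bar v_i-b_i|^2\le C|\nu|^2.
\]
For the last bound, note that $\bar v_i-b_i=\nu_i\bar v_i/u_i$ where $|\nu|_A\le r$, while elsewhere $b_i$ is bounded and $u_i\le C|\nu|^2$. We integrate \eqref{rel} in time, add \eqref{C1}, and apply Gr\"onwall's lemma to obtain the estimate.

Finally, (C1) and lower semicontinuity give $E(u^n(0))\to E(\rho^0)$. Hence $u^n(0)\to\rho^0$ in $L^2$, and the last assertion follows.
\end{proof}

\section{Towards the cross-diffusion system}\label{sec:lim}

\subsection{Convergence to weak solutions}
We can now prove the main result.

\begin{thm}\label{thm:main}
Assume (A), (V), $\eps\to0$ and $N\eps^{d+1}\to\infty$. Take any $\Lambda=\Lambda_N\ge1$ with $\eps\Lambda_N\to0$, and let $\cB_N$ be the set \eqref{bad}, which has measure at most $e^{-N\Lambda_N}$. Suppose that $X^N\notin\cB_N$ are well prepared for $\rho^0\in L^2$. Then every subsequence of $\mu^N$ has a further subsequence which converges narrowly, uniformly on $[0,T]$, to a dissipative weak solution of \eqref{CDS} with datum $\rho^0$.
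\end{thm}

\begin{proof}
By \eqref{kernel}, $\mu^N-u^N\to0$ narrowly, uniformly in time. It suffices to verify (C1)--(C3) for $(u^N,J^N)$. Condition (C1) follows from \eqref{basic} and \eqref{energy}. The choice of $X^N$ gives
\begin{equation}\label{small}
\eps\int_0^T\big(1+\|\nabla u\|^2\big)\,dt\le C\Big(\eps\Lambda+\frac1{N\eps^{d+1}}\Big)\to0.
\end{equation}
So (C2) follows from \eqref{comm2} with $\zeta=1$.

For (C3), let $f=\Phi(u)$ and $\zeta(x)=\int_0^h\delta_hf(x-se)\,ds$. Then $\|\zeta\|_\infty\le C_\Phi h$ and $\|\nabla\zeta\|\le C_\Phi h\|\nabla u\|$. Applying \eqref{comm2} with $b=c_i(u)e$, we find
\[
\|\delta_hf\|^2=\int\zeta\,\partial_ef\,dx=\sum_i\int\zeta\,c_i(u)\,e\cdot u_i\nabla q_i\,dx\le C_\Phi h\Big(\sum_i\|J_i\|_1+\eps\big(1+\|\nabla u\|^2\big)\Big).
\]
Integration in time gives (C3), by (C1) and \eqref{small}.
\end{proof}

\subsection{Error estimate and random initial data}

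\begin{thm}\label{thm:rate}
Assume (A) and (V), and let $\bar\rho$ be a positive classical solution on $[0,T]$. There is $C=C(A,V,T,\bar\rho)$ such that, for all $N$, $\eps$ and all initial configurations $X$,
\begin{equation}\label{rate}
\sup_{t\le T}\|V_\eps*\mu-\bar\rho\|^2\le C\Big(\|V_\eps*\mu(0)-\bar\rho(0)\|^2+\eps+\eps\,\cG(X)\Big).
\end{equation}
For $X\notin\cB_N$, the last two terms are at most $C(\eps\Lambda+(N\eps^{d+1})^{-1})$. In particular, if $\rho^0=\bar\rho(0)$ in Theorem \ref{thm:main}, the whole sequence converges to $\bar\rho$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:stab} with $E^n=E(u(0))$, and use \eqref{comm2} with $\zeta=1$.
\end{proof}

\begin{cor}\label{cor:iid}
Assume (A), (V), $\eps\to0$ and $N\eps^{d+1}\to\infty$. Let $\rho^0\in L^2$ be nonnegative, with masses $m_i=\int\rho_i^0>0$ and $\sum_im_i=1$. Let species $i$ have $N_i=m_iN+O(1)$ particles. Draw all initial positions independently, those of species $i$ with density $\rho_i^0/m_i$. Then the conclusion of Theorem \ref{thm:main} holds almost surely. If $\rho^0$ is the datum of a positive classical solution $\bar\rho$, then
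\[
\mathbb E\sup_{t\le T}\|V_\eps*\mu^N-\bar\rho\|^2\le C\Big(\eps+\frac1{N\eps^{d+1}}\Big).
\]
For $\eps=N^{-1/(d+2)}$, the right-hand side is $O(N^{-1/(d+2)})$.
\end{cor}

\begin{proof}
The joint density of $X^N$ has $L^2$ norm at most $C_1^N$, where $C_1=\max_i\|\rho_i^0/m_i\|\ge1$. Take $\Lambda=2+2\log C_1$. By the Cauchy--Schwarz inequality, $\mathbb P(X^N\in\cB_N)\le C_1^Ne^{-N\Lambda/2}=e^{-N}$.

Let $Z=\|u^N(0)-\mathbb Eu^N(0)\|$. By independence, $\mathbb EZ^2\le\|V_\eps\|^2/N\le C/(N\eps^d)$. Moving one particle changes $Z$ by at most $\beta=2\|V_\eps\|/N$. The bounded differences inequality \cite{McD} therefore gives
\[
\mathbb P(Z>\mathbb EZ+\delta)\le e^{-2\delta^2/(N\beta^2)}\le e^{-c\delta^2N\eps^d}.
\]
This is summable, because $N\eps^d\ge N^{1/(d+1)}$ for large $N$. Also $\mathbb Eu_i^N(0)=\frac{N_i}{Nm_i}V_\eps*\rho_i^0\to\rho_i^0$ in $L^2$. By the Borel--Cantelli lemma, almost surely $u^N(0)\to\rho^0$ in $L^2$ and $X^N\notin\cB_N$ for large $N$. Theorem \ref{thm:main} applies.

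For the last assertion, the Cauchy--Schwarz inequality and \eqref{vol} give $\mathbb Ee^{\alpha N\cG/2}\le C_1^Ne^{C_0T\eps^{-d-2}/2}$. By Jensen's inequality, $\mathbb E\cG\le C(1+(N\eps^{d+2})^{-1})$. Since $\rho^0$ is Lipschitz, $\mathbb E\|u^N(0)-\rho^0\|^2\le C(\eps^2+(N\eps^d)^{-1})$. Take expectations in \eqref{rate}.
\end{proof}

\begin{rem}
Very little randomness is needed. Start from any well-prepared configurations, and displace each particle independently and uniformly in a cube of side $\delta=\eps^{d+2}$. This changes $u^N(0)$ by $O(\delta\eps^{-1-d/2})=o(1)$ in $L^2$. With $\Lambda_N=1+d\log(1/\delta)$, the new configuration lies in $\cB_N$ with probability at most $e^{-N}$.
\end{rem}

\subsection{Systems without gradient flow structure}

\begin{thm}\label{thm:nonsym}
Assume (V), $\eps\to0$ and $\inf_NN\eps^{d+2}>0$. In place of (A), assume only that $A+A^T$ is positive definite. Fix $\Lambda\ge1$, and let $X^N\notin\cB_N$ satisfy $\mu^N(0)\to\rho^0$ narrowly. Then every subsequence of $\mu^N$ has a further subsequence which converges narrowly, uniformly on $[0,T]$, to a weak solution $\rho\in L^2(0,T;H^1)$ with datum $\rho^0$.
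\end{thm}

\begin{proof}
Now $\nabla u^N$ is bounded in $L^2_tL^2_x$. Nash's inequality and the conservation of mass give $\|u\|\le C(1+\|\nabla u\|^{d/(d+2)})$. Hence $\|u\|\|\nabla u\|$ is bounded in $L^{(d+2)/(d+1)}(0,T)$. By \eqref{basic} and \eqref{comm1}, for smooth $\varphi$,
\[
\frac d{dt}\int\varphi u_i\,dx=-\int u_i\nabla\varphi\cdot\nabla q_i\,dx+O\big(\eps\|u\|\|\nabla u\|\big).
\]
So $u^N$ is narrowly equicontinuous, and a subsequence converges narrowly, uniformly in time, to some $\rho$. Each Fourier coefficient converges uniformly, and the gradient bound controls the high frequencies. Thus $u^N\to\rho$ strongly and $\nabla u^N\rightharpoonup\nabla\rho$ weakly in $L^2_tL^2_x$. We pass to the limit in the time integral of the last identity.
\end{proof}

\section{The Morse potential in one dimension}\label{sec:morse}

In this section $d=1$, there are two nonempty species, (A) holds, and $A_{12}>0$. We write $W_\ell$ for the periodisation of $\frac1{2\ell}e^{-|x|/\ell}$. It satisfies $W_\ell-\ell^2W_\ell''=\delta_0$, and its Fourier coefficients are $\widehat W_\ell(n)=(1+4\pi^2\ell^2n^2)^{-1}$. The potential $W_\eps$ has a corner, so it is not covered by (V). We redefine
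\[
u_i=W_\eps*\mu_i,\qquad J_i=W_\eps*j_i,\qquad q=Au,\qquad\eta=\frac1{N\eps^2}.
\]
Then $\eps^2u_i''=u_i-\mu_i$. In particular, $u_i'$ jumps by $-\eta$ at each particle of species $i$, and increases elsewhere. Moreover, $E_N=E(u)+\eps^2E(u')$.

We understand \eqref{PS} in the sense of Filippov \cite{Fil}. A solution is a Lipschitz curve which satisfies \eqref{PS} almost everywhere in time, where at a contact $x_k=x_l$ the derivative $W_\eps'(x_k-x_l)$ is replaced by some $f_{kl}=-f_{lk}$ with $|f_{kl}|\le1/(2\eps^2)$. This differential inclusion is bounded and upper semicontinuous, with compact convex values, so global solutions exist. The results below hold for every solution, provided that particles of the same species start at distinct points, which we assume.

Two particles have equal velocities almost everywhere on their contact set. Hence \eqref{basic} and \eqref{energy} still hold. For a particle of species $i$ and almost every $t$,
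\begin{equation}\label{vel}
q_i'(x_k+)+\tfrac12A_{ii}\eta\le-\dot x_k\le q_i'(x_k-)-\tfrac12A_{ii}\eta.
\end{equation}

\subsection{Convergence above the threshold}
In this subsection we assume that $\eta\to0$ and that $E_N(0)$ is bounded. The first lemma controls the gaps between particles, which are also the basic variables for one species in \cite{O90,DIS}.

\begin{lem}\label{lem:gap}
Particles of the same species never meet. Moreover, $\cN=\sum_i\int W_{1/N}*\mu_i\,d\mu_i$ satisfies $\int_{\eps^3}^T\cN\,dt\le C$.
\end{lem}

\begin{proof}
Fix $i$, number the particles of species $i$ in increasing order, and extend them periodically. Sums over $k$ will run over one period. Let $g_k=N(x_{k+1}-x_k)$, and let $\bar q_k$ be the mean of $q_i$ over the gap. All jumps of $q_i'$ are negative, so \eqref{vel} gives
\[
\eps^2\dot g_k\ge A_{ii}-g_k\bar q_k
\]
as long as all gaps are positive. Since $q_i\le C/\eps$, the gaps remain positive, and $g_k\ge c\eps$ for $t\ge\eps^3$.

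Let $S=\frac1N\sum_k1/g_k$. This is the squared $L^2$ norm of the function equal to $1/g_k$ on the $k$th gap. Therefore $\frac1N\sum_k\bar q_k\le\|q_i\|S^{1/2}\le CS^{1/2}$, and
\[
\eps^2\frac d{dt}\frac1N\sum_k\log g_k\ge\tfrac12A_{ii}S-C.
\]
The quantity $\frac1N\sum_k\log g_k$ is at most $\frac1N\sum_kg_k=1$, and is at least $\log(c\eps)$ at time $\eps^3$. Hence $\int_{\eps^3}^TS\,dt\le C$. Finally, by convexity of the exponential,
\[
\int W_{1/N}*\mu_i\,d\mu_i\le\frac12+\frac1N\sum_k\sum_{r\ge1}e^{-(g_k+\dots+g_{k+r-1})}\le\frac12+\frac1N\sum_k\sum_{r\ge1}e^{-rg_k}\le\frac12+S.\qedhere
\]
\end{proof}

The dissipation sees $q_i'$ only at the particles. The next lemma extends this control to the space between them.

\begin{lem}\label{lem:holes}
For almost every $t$, $\sum_i\int u_i|q_i'|^2\,dx\le C(D+\eta^2)$.
\end{lem}

\begin{proof}
Suppose that $\Psi\in C^1(\R^2)$ satisfies
\begin{equation}\label{Psi}
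c\,(Az)_i^2\le\partial_i\Psi(z)\le C\,(Az)_i^2,\qquad i=1,2.
\end{equation}
The increments of $\Psi(u')$ around the torus sum to zero. Between particles, its derivative is $\eps^{-2}\sum_iu_i\partial_i\Psi(u')$. At a point occupied by one or two particles, it decreases by at most $C\eta\sum(|\dot x_k|^2+\eta^2)$, the sum being over these particles; this follows from \eqref{vel} and \eqref{Psi}. Since $\eps^2\eta=1/N$, the assertion follows.

It remains to construct $\Psi$. After rescaling $z_1$ and $z_2$, we may assume that $A_{11}=A_{22}=1$ and $A_{12}=a\in(0,1)$. Put
\[
s=z_1+z_2,\qquad y=z_1-z_2,\qquad\gamma=\frac{1+a}{1-a}>1,\qquad\beta=\frac{1+2\gamma}{\gamma^2},\qquad Q=s^2+\beta y^2.
\]
Then $\partial_{1,2}=\partial_s\pm\partial_y$ and $(Az)_{1,2}=\frac{1-a}2(\gamma s\pm y)$. On the lines $y=\pm\gamma s$, we have $|s|/\sqrt Q=\tau_0:=(2+2\gamma)^{-1/2}$.

Choose a continuous even function $\kappa:[-1,1]\to[3,1+2\gamma]$, equal to $3$ near zero and to $1+2\gamma$ for $|\tau|\ge\tau_0/2$. Let $f$ be the odd function with $f(\tau)=\exp(-\int_\tau^1\frac{3\,dr}{r\kappa(r)})$ for $\tau>0$. It is linear near zero, $f'$ is continuous and positive, and $3f=\kappa\tau f'$. Define $\Psi=Q^{3/2}f(\tau)$, where $\tau=s/\sqrt Q$. Differentiation gives
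\[
(\partial_s\pm\partial_y)\Psi=f'(\tau)\big[\kappa s^2\pm(\kappa-1)\beta sy+\beta y^2\big].
\]
For $\kappa=1+2\gamma$, the bracket equals $\beta(\gamma s\pm y)^2$. For $3\le\kappa<1+2\gamma$ it is positive definite, because $4\kappa/(\kappa-1)^2$ is decreasing and equals $\beta$ at $\kappa=1+2\gamma$. On the cone $|\tau|\le\tau_0/2$, both the bracket and $(\gamma s\pm y)^2$ are thus positive away from the origin, and they are comparable by homogeneity. This proves \eqref{Psi}.
\end{proof}

We now use the entropy at an intermediate scale. The scale is selected by a logarithmic average, a device similar to the one in \cite{BJ}. For a measure $\nu$ we write $\nu^\ell=W_\ell*\nu$.

\begin{lem}\label{lem:scale}
There are scales $\ell=\ell_N=o(\eps^2)$ such that, on $(\eps^3,T)\times\T$, the $L^2$ norms of $\mu_i^\ell-u_i$ and $\eps u_i'$, and the $L^1$ norm of $R_i=j_i^\ell+\mu_i^\ell q_i'$, tend to zero.
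\end{lem}

\begin{proof}
Let $\ell_0=\max\{1/N,\eps^4\}$ and $\ell_1=\eps\sqrt{\ell_0}$, so that $\ell_1/\ell_0\to\infty$ and $\ell_1/\eps^2\to0$. Take $\ell\in[\ell_0,\ell_1]$, and put $\nu=\sum_i(\mu_i+u_i)$. Lifting to $\R$ and using \eqref{vel}, we have for a particle of species $i$ and almost every $x$
\[
|\dot x_k+q_i'(x)|\le C\eps^{-2}\nu([x,x_k])\le C\ell\eps^{-2}e^{|x-x_k|/(2\ell)}\nu^{2\ell}(x).
\]
We multiply by $\frac1{2N\ell}e^{-|x-x_k|/\ell}$ and sum over all these particles and their periodic copies. This gives
\begin{equation}\label{R}
|R_i|\le C\ell\eps^{-2}\mu_i^{2\ell}\nu^{2\ell}.
\end{equation}
By Parseval's identity, $\|\nu^{2\ell}\|^2\le C\cN$. So Lemma \ref{lem:gap} shows that $R_i\to0$ in $L^1$, for any choice of $\ell$ in this range.

The entropy $H=\sum_i\int\mu_i^\ell\log\mu_i^\ell\,dx$ satisfies $|H|\le C|\log\eps|$. Since $\partial_t\mu_i^\ell=(\mu_i^\ell q_i'-R_i)'$,
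\[
\eps^2\dot H+\mathcal Q=\eps^2\sum_i\int\frac{(\mu_i^\ell)'}{\mu_i^\ell}R_i\,dx,\qquad\mathcal Q:=\sum_{i,j}A_{ij}\int\mu_i^\ell\,d(\mu_j-u_j).
\]
By (A), and since $\ell\le\eps$,
\[
\mathcal Q\ge c\sum_n\widehat W_\ell(1-\widehat W_\eps)|\widehat\mu(n)|^2\ge c\big(\|\mu^\ell-u\|^2+\eps^2\|u'\|^2\big).
\]
Next, $\ell|(\mu_i^\ell)'|\le\mu_i^\ell$, and comparison of Fourier coefficients gives $\|\mu^{2\ell}-\mu^\ell\|\le\|\ell(\mu^\ell)'\|$. By \eqref{R},
\[
\eps^2\dot H+\mathcal Q\le C\sum_i\int\big(\ell|(\mu_i^\ell)'|+|\mu_i^{2\ell}-\mu_i^\ell|\big)\nu^{2\ell}\,dx\le C\|\ell(\mu^\ell)'\|\,\cN^{1/2}.
\]
Finally,
\[
\int_{\ell_0}^{\infty}\|\ell(\mu^\ell)'\|^2\,\frac{d\ell}\ell=\frac12\sum_{n\ne0}\widehat W_{\ell_0}|\widehat\mu(n)|^2\le\frac{\cN}2.
\]
So some $\ell\in[\ell_0,\ell_1]$ satisfies $\int_{\eps^3}^T\|\ell(\mu^\ell)'\|^2\,dt\le C/\log(\ell_1/\ell_0)$. For this choice, $\int_{\eps^3}^T\mathcal Q\,dt\to0$.
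\end{proof}

\begin{thm}\label{thm:morse}
Suppose that $\eps\to0$ and $N\eps^2\to\infty$, and that the initial configurations are well prepared for $\rho^0\in L^2$. Then every subsequence of $\mu^N$ has a further subsequence which converges narrowly, uniformly on $[0,T]$, to a dissipative weak solution of \eqref{CDS} with datum $\rho^0$. If $\rho^0$ is the datum of a positive classical solution, the whole sequence converges to it.
\end{thm}

\begin{proof}
We verify (C1)--(C3) and apply Propositions \ref{prop:comp} and \ref{prop:stab}. Condition (C1) holds with $E^n=E_N(0)$. By Lemma \ref{lem:holes}, $u_iq_i'$ is bounded in $L^2_tL^{4/3}_x$. This gives (C3), because $\|\delta_h\Phi(u)\|^2\le C_\Phi h\sum_i\|u_iq_i'\|_1$. It also shows that the time interval $(0,\eps^3)$ is negligible in (C2). From now on, norms are taken on $(\eps^3,T)\times\T$.

We claim that $j_i^\ell+u_iq_i'=R_i+(u_i-\mu_i^\ell)q_i'$ tends to zero in $L^1$. For fixed $L$, the contribution of $\{|q_i'|\le L\}$ tends to zero by Lemma \ref{lem:scale}. On $\{|q_i'|>L\}$ we have
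\[
u_i|q_i'|\le\frac{u_i|q_i'|^2}L,\qquad\mu_i^\ell|q_i'|\le2|R_i|+\frac4L\frac{|j_i^\ell|^2}{\mu_i^\ell}.
\]
The second bound is seen by distinguishing whether $|j_i^\ell|\le\frac12\mu_i^\ell|q_i'|$ or not. This region therefore contributes $o(1)+C/L$, which proves the claim.

Convolve the claim with $W_\eps$. Since $\|W_\eps-W_\eps*W_\ell\|_1\le C\ell/\eps$, we obtain $J_i+W_\eps*(u_iq_i')\to0$ in $L^1$. Let $b$ be a test field and $f=b(t,x,u)$. Then $f$ is bounded, and at each time $\|f-W_\eps*f\|\le C\eps(1+\|u'\|)$. By Lemma \ref{lem:scale}, $f-W_\eps*f\to0$ in $L^2$, hence in $L^4$. Now (C2) follows from
\[
\int f\,(J_i+u_iq_i')\,dx=\int f\,\big(J_i+W_\eps*(u_iq_i')\big)\,dx+\int(f-W_\eps*f)\,u_iq_i'\,dx.\qedhere
\]
\end{proof}

\subsection{Locking below the threshold}
Let $N$ be even. We call a configuration \emph{alternating} if its points are distinct and neighbouring particles always belong to different species. For such a configuration, $\mu_i-\mu_j$ (with $j\ne i$) has a primitive $P$ with values in $\{0,1/N\}$. Consequently,
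\begin{equation}\label{alt}
|u_i-u_j|=|W_\eps'*P|\le\frac C{N\eps},\qquad|u_i'-u_j'|=\eps^{-2}|W_\eps*P-P|\le\eta.
\end{equation}
In the absence of contacts, $\dot x_k=-\{q_{\sigma_k}'\}(x_k)$, where braces denote the mean of the two one-sided limits.

\begin{lem}\label{lem:lock}
There is $c_1=c_1(A)>0$ with the following property. If the initial configuration is alternating and $\max_k|\dot x_k(0)|\le c_1\eta$, then no two particles ever meet, the solution is unique, and $\max_k|\dot x_k|\le c_1\eta$ for all time.
\end{lem}

\begin{proof}
Before the first contact, the system is smooth and
\[
\ddot x_k=-\eta\sum_{l\ne k}A_{\sigma_k\sigma_l}W_\eps(x_k-x_l)(\dot x_k-\dot x_l).
\]
The weights are positive, so $\max_k|\dot x_k|$ does not increase.

Let $x_k<x_{k+1}$ be neighbours at distance $\Delta$, of species $i$ and $j$. Let $\xi\in\R^2$ have components $\xi_i=1$ and $\xi_j=-1$, and put $z=u'(x_k+)+\frac\eta2\xi$. In the gap, $|u''|\le C\eps^{-3}$. The formula for the velocities therefore gives
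\[
(Az)_i=-\dot x_k-\tfrac12A_{12}\eta,\qquad(Az)_j=-\dot x_{k+1}+\tfrac12A_{12}\eta+O(\Delta\eps^{-3}).
\]
By \eqref{alt}, $z\cdot\xi=(u_i'-u_j')(x_k+)+\eta\ge0$. Solving for $z$, we get
\[
\tfrac12A_{12}\eta\;\xi\cdot A^{-1}\xi\le C(A)\Big(\max_l|\dot x_l|+\Delta\eps^{-3}\Big).
\]
If $c_1$ is small enough, this yields $\Delta\ge c\eta\eps^3$. So there is no first contact.
\end{proof}

\begin{thm}\label{thm:lock}
There is $c_0=c_0(A)>0$ with the following property. Let $\varrho^0\in C^1(\T)$ be a positive probability density. Suppose that, along a sequence of even $N$,
\[
\eps\to0,\qquad N\eps\to\infty,\qquad\limsup N\eps^2\,\|(\varrho^0)'\|_\infty<c_0.
\]
Place the particles at the points defined by $\int_0^{x_k}\varrho^0\,dx=k/N$, with $\sigma_k=1$ for odd $k$ and $\sigma_k=2$ for even $k$. These configurations are well prepared for $(\varrho^0/2,\varrho^0/2)$. Moreover, $\mu^N\to(\varrho/2,\varrho/2)$ narrowly, uniformly on $[0,T]$, where $\varrho$ is the solution of
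\begin{equation}\label{PME}
\partial_t\varrho=\frac{A_{11}+2A_{12}+A_{22}}8\,\partial_x^2(\varrho^2),\qquad\varrho(0)=\varrho^0.
\end{equation}
If $A_{11}\ne A_{22}$ and $\varrho^0$ is not constant, this limit is not a weak solution of \eqref{CDS}.
\end{thm}

\begin{proof}
\emph{Step 1: the initial configuration.} Let $F(x)=\int_0^x\varrho^0$, and let $\mathsf s$ be the $2$-periodic function equal to $(1-r)/2$ for $r\in(0,2)$. Put $S_i=\frac1N\mathsf s(NF-i)$. Then $\mu_i(0)=\frac12\varrho^0+S_i'$, so at time zero
\[
u_i=\tfrac12W_\eps*\varrho^0+W_\eps'*S_i,\qquad u_i'=\tfrac12W_\eps*(\varrho^0)'+\eps^{-2}(W_\eps*S_i-S_i).
\]
Since $|S_i|\le1/N$ and $N\eps\to\infty$, we have $u_i\to\varrho^0/2$ and $\eps u_i'\to0$ uniformly. Thus the configurations are well prepared.

At every particle, $\{S_1\}=\{S_2\}=0$. Also $S_i=(N^2\varrho^0)^{-1}\partial_x[\mathsf S(NF-i)]$, where $\mathsf S$ is a periodic primitive of $\mathsf s$. Integration by parts gives $|W_\eps*S_i|\le C/(N^2\eps)$. Therefore
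\[
\max_k|\dot x_k(0)|\le C(A)\|(\varrho^0)'\|_\infty+\frac{C\eta}{N\eps}.
\]
With $c_0=c_1/C(A)$, Lemma \ref{lem:lock} applies for large $N$, and \eqref{alt} holds for all time.

\emph{Step 2: the limit.} At a particle of species $i$, both $\{q_i'\}$ and $\{u_1'-u_2'\}$ are $O(\eta)$. Since $A_{ii}+A_{12}>0$, both components of $u'$ are $O(\eta)$ there. They are monotone between particles, so $\eps\|u'\|_\infty\le C\eps\eta\to0$.

Let $w=u_1+u_2$, $\bar A=A_{11}+2A_{12}+A_{22}$, and $\Sigma=\frac12(|u|_A^2-\eps^2|u'|_A^2)$. The function $\Sigma$ is constant between particles and jumps by $-\dot x_k/N$ at $x_k$. Together with \eqref{alt}, this gives
\[
\partial_t(\mu_1+\mu_2)=\Sigma'',\qquad\Sigma=\tfrac18\bar Aw^2+o(1)(1+w),
\]
where $o(1)$ is uniform in $(t,x)$. Furthermore, $\|\Sigma\|_1\le E_N$, and the total variation of $\Sigma$ is at most $D^{1/2}$. It follows that $w$ is bounded in $L^4((0,T)\times\T)$, and that
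\[
\int_0^T\|\delta_hw\|^2\,dt\le\int_0^T\|\delta_h(w^2)\|_1\,dt\le Ch+o(1).
\]
By \eqref{energy}, $w$ is narrowly equicontinuous in time. So a subsequence converges narrowly, uniformly in time, and strongly in $L^2$, to a nonnegative distributional solution $\varrho\in L^4$ of \eqref{PME}. This solution is unique, since two such solutions satisfy
\[
\frac d{dt}\|\varrho-\tilde\varrho\|_{\dot H^{-1}}^2=-\frac{\bar A}4\int(\varrho-\tilde\varrho)(\varrho^2-\tilde\varrho^2)\,dx\le0.
\]
Hence the whole sequence converges, and $\mu_i^N\to\varrho/2$ by \eqref{alt}.

\emph{Step 3: comparison with \eqref{CDS}.} If $(\varrho/2,\varrho/2)$ is a weak solution of \eqref{CDS}, then $\partial_t\varrho=\frac14(A_{ii}+A_{12})\partial_x^2(\varrho^2)$ for both $i=1$ and $i=2$. When $A_{11}\ne A_{22}$, this forces $\varrho(t)$ to be constant for almost every $t$. By narrow continuity, $\varrho^0$ is constant.
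\end{proof}

\begin{cor}
Let $A_{11}\ne A_{22}$, and let $\eps\to0$ and $N\eps\to\infty$ along the even integers. All limit points of \eqref{PS} solve \eqref{CDS}, for all well-prepared initial configurations, if and only if $N\eps^2\to\infty$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:morse}. If $N\eps^2$ is bounded along a subsequence, apply Theorem \ref{thm:lock} to a nonconstant $\varrho^0$ with sufficiently small derivative.
\end{proof}

\section{Further perspectives}\label{sec:end}

\subsection*{Optimal scaling for smooth potentials}
We have proved that \eqref{scaling} is necessary only for the Morse potential in one dimension. For potentials satisfying (V), the condition is sufficient in every dimension, but we do not know the optimal one. We expect it to depend on the smoothness of $V$. We also do not know whether the exceptional set in Theorem \ref{thm:main} can be removed.

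\subsection*{Regularity near vacuum}
When $N\eps^{d+2}\to0$, we obtain limits in $L^2(0,T;H^s)$ only for $s<2/3$. It remains open whether they belong to $L^2(0,T;H^1)$ near regions where a species vanishes, as the solutions obtained from entropy estimates do.

\subsection*{The critical regime}
When $N\eps^2$ has a finite positive limit, Theorem \ref{thm:lock} gives locking for alternating data with small gradients. Large gradients should force the species to cross. This suggests a limit system with a yield threshold for the relative motion, which has yet to be identified.

\end{document}
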